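\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{{\cal N}}
\newcommand{\M}{{\cal M}}
\newcommand{\Mt}{\tilde{\cal M}}
\newcommand{\E}{{\cal E}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{\bf Bound States of Domain Walls in Massive Supersymmetric Sigma-Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The moduli spaces of BPS domain walls in massive sigma models on the cotangent bundle of a flag manifold are shown to be complete, with K\"ahler potential equal to half the moment of inertia of the walls. We use this to count their normalisable harmonic forms, which describe BPS bound states of kinks. There is at most one for any given charges. We determine the spectrum exactly when the flag manifold is an irreducible Hermitian symmetric space. For $\CP^N$, the Grassmannians and the other simply-laced cases there are no bound states, whatever the number of kinks and their masses. For the odd quadrics and $Sp(l)/U(l)$, certain multi-kinks bind precisely when their Noether charge is odd. We compare these results with Sen's conjecture for monopoles.
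\end{abstract}

\section{Introduction}

Solitons that exert no static force on one another may still bind in the quantum theory. With enough supersymmetry, the BPS bound states are the normalisable harmonic forms on the relative moduli space. Two identical monopoles bind when their electric charge is odd \cite{sen}, and there are similar states for higher magnetic charge \cite{segal} and for monopoles of distinct types \cite{gibbons}. Since domain walls resemble monopoles in so many respects, one would like to know whether they too form bound states.

Gauntlett, Tong and Townsend \cite{gtt} showed that massive sigma models on $T^\star(\N)$ have K\"ahler moduli spaces of static walls, and that for $\N=\CP^N$ these describe up to $N$ kinks at arbitrary separation. They suggested that the metric is complete. Tong \cite{tong} wrote the K\"ahler potential of this model as an integral, evaluated the metric for two kinks of equal mass, and pointed out that the soliton spectrum is governed by the normalisable harmonic forms. The classical solutions have since been found for Grassmannians \cite{inos}, toric targets \cite{global}, quadrics \cite{als}, and $SO(2l)/U(l)$ and $Sp(l)/U(l)$ \cite{as}, and have been related to monopole moduli spaces \cite{ht}. Lee and Yi \cite{ly} studied quantum bound states in the $\CP^N$ model with four supercharges, where misaligned masses supply a binding potential. As far as we know, the harmonic forms have not been determined beyond the case of two kinks, in which the relative moduli space is conformal to the plane and there are none.

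The difficulty is that such states may sit at the threshold of a continuum, where index theory does not count them. A theorem of Jost and Zuo \cite{jz,hitchin} can confine them to the middle degree, but does not say how many there are. Topology gives a lower bound \cite{segal}, but Taub--NUT space is contractible and yet carries a normalisable harmonic form. The purpose of this paper is to obtain an upper bound that is sharp enough to settle the problem for a large class of targets.

We take $\N$ to be a flag manifold of a compact simple group. Its vacua $p$ are labelled by weights $\lambda_p$. In section 2 we show that the K\"ahler potential on the moduli space of walls from $p$ to $q$ is half the second moment of the energy density. It follows that the metric is complete, as expected in \cite{gtt}. We also establish the properties of the metric at infinity that are needed later.

In section 3 we consider a wall made of more than one kink, by which we mean that its relative moduli space has positive dimension. We prove that
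\begin{quote}
{\sl there are no normalisable harmonic forms unless $\lambda_q-\lambda_p=k\alpha$ for some root $\alpha$. In that case the Noether charge of a bound state is a multiple $j\alpha$ of the same root. There is at most one form for each $j$, and there is none if $k$ divides $j$.}
\end{quote}
The proof localises the norm of a harmonic form on the fixed points of the flavour symmetry. It does not require a spectral gap or an explicit metric.

In section 4 we apply this to the irreducible compact Hermitian symmetric spaces, for which $T^\star(\N)$ has a complete hyper-K\"ahler metric generalising that of Calabi \cite{bg}. We find that
\begin{quote}
{\sl bound states occur only for the quadrics of odd dimension and for $Sp(l)/U(l)$, and only when the relative moduli space is an affine quadric $T^\star(S^{2a})$, $a\geq1$. Each such wall has exactly one bound state for each odd $j$, and none for even $j$.}
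\end{quote}
In particular, the $T^\star(\CP^N)$ model has none. We also show, using $SU(3)/U(1)^2$, that the bound of section 3 is attained for every $k$. Section 5 contains a comparison with monopoles and an account of what remains open. All our statements about quantum states refer to the quantum mechanics on the moduli space, and a ``state'' means a supermultiplet.

\section{Domain Walls on Flag Manifolds}

Let $G$ be a compact simple group with trivial centre, $T$ a maximal torus, and $V$ an irreducible unitary representation of the covering group. The flag manifold $\N$ is the orbit in $\mathbb{P}(V)$ of the highest weight line. We give it the induced metric $g$, with K\"ahler form $\frac14dd^c\log|z|^2$. Here $d^c$ is normalised so that $d^cx=dy$ on the complex plane.

The masses are the eigenvalues of a Hermitian element $\mu$ of the complexified Cartan subalgebra. We assume only that no root vanishes on $\mu$, and call $\alpha$ positive if $\alpha(\mu)>0$. The potential is $\frac12|\nabla H|^2$, with $H=\frac12z^\dagger\mu z/|z|^2$. Its vacua are the fixed points of $T$, whose weights form a single Weyl orbit. The BPS equation \cite{gtt}, its solution and the energy density are
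\be
\phi'=\nabla H\,,\qquad \phi(x)=[e^{x\mu}z]\,,\qquad \E=g(\phi',\phi')=H'\,.
\ee
These are also the walls of the model on $T^\star(\N)$. Indeed, the complex moment map evolves along a wall by the adjoint action of $e^{x\mu}$ and vanishes at both ends. It therefore vanishes throughout, which restricts the wall to the zero section.

Fix distinct vacua $p$ and $q$ for which the space $\M$ of walls from $p$ to $q$ is not empty. The flows out of $p$ fill a Schubert cell and the flows into $q$ fill an opposite cell. Such cells meet transversally \cite{richardson}, so $\M$ is a complex manifold. Choose an orthonormal weight basis of $V$ that contains the vacua, and shift $\mu$ by a constant so that its eigenvalues $m_i$ satisfy $m_p=0$ and $m_q=m>0$. Then $\M$ is the part of $\N$ on which
\be
z_p=1\,,\qquad z_q\neq0\,,\qquad z_i=0\ \ \mbox{unless $i=p,q$ or $0<m_i<m$}\,.
\label{M}
\ee
Its metric is $|\delta\phi|^2=\int dx\,g(\delta\phi,\delta\phi)$, and we denote the K\"ahler form by $\Omega$. In this section $c$ and $C$ are positive constants that do not depend on the point of $\M$.

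\subsection*{The K\"ahler potential}

Define
\be
Z(x)=\sum_ie^{2m_ix}|z_i|^2\,,\qquad P_i(x)=e^{2m_ix}|z_i|^2/Z\,.
\ee
Then $\E=\frac14(\log Z)''$, and the total energy is $m/2$. Let $Z_0$ equal $1$ for $x<0$ and $e^{2mx}|z_q|^2$ for $x>0$. Since $\log Z_0$ is pluriharmonic on $\M$, we have $\Omega=dd^cK$ with
\be
K=\frac14\int dx\,\log(Z/Z_0)\,.
\label{K}
\ee
This is a regularised form of the potential in \cite{tong}; see also \cite{eff}. The integrand decays exponentially. Integrating twice by parts on each half-line gives
\be
K=\tfrac12r^2\,,\qquad r^2\equiv\int dx\,x^2\,\E\,.
\label{inertia}
\ee
Under a variation of the moduli, $\delta\E=(\delta H)'$ and $\delta H=g(\phi',\delta\phi)$. Hence $r\,\delta r=-\int dx\,x\,g(\phi',\delta\phi)$, and the Cauchy--Schwarz inequality yields
\be
|dr|\leq1\,.
\label{lip}
\ee
The value of the constant in \eqref{lip} will be important. The second moment plays a similar role for instantons \cite{maciocia}, and has been used to prove completeness for vortices in the way that we are about to use it \cite{li}.

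The first moment is $\int dx\,x\,\E=-\frac12\log|z_q|$, so we define the relative moduli space by
\be
\Mt=\{z\in\M:\ z_q=1\}\,,\qquad n=\dim_{\mathbb{C}}\Mt\,.
\ee
The maps $z\to e^{t\mu}z$, $t\in\mathbb{C}$, change the overall position and phase. They are holomorphic isometries and multiply $z_q$ by $e^{mt}$, so $\Mt$ is a smooth affine variety. Their orbits are orthogonal to $\Mt$, because $\int dx\,g(\phi',\delta\phi)=-\delta\int dx\,x\,\E$ vanishes along it. Thus $\M=(\mathbb{C}\times\Mt)/\mathbb{Z}$ isometrically.

On $\Mt$, put $\sigma=\log|z|^2\geq\log2$. The integrand of \eqref{K} is positive. It is at least $\sigma-4m|x|$, and at most $\log(1+e^{\sigma-c|x|})$. It follows that
\be
c\,\sigma\leq r\leq C\sigma\,.
\label{compare}
\ee
The sets $r\leq R$ are therefore compact, and by \eqref{lip} no path of finite length leaves all of them. {\sl Both $\Mt$ and $\M$ are complete.}

From now on we work on $\Mt$ and assume $n\geq1$. A standard comparison argument turns \eqref{compare} into the volume bound
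\be
{\rm vol}\{r\leq R\}\leq{\rm const}\cdot R^n\,.
\label{vol}
\ee
With $c$ and $C$ as in \eqref{compare}, set $b=2/c$ and $f=aR(\sigma-bR)$, where $a>2bC^2$ is fixed. Then $f<K$ for $r\leq R$, while $f>K$ at $r=2bCR$. Take a regularised maximum of $K$ and $f$ inside the latter hypersurface, and $f$ outside it. The result is plurisubharmonic and equals $K$ for $r\leq R$. By Stokes' theorem its total Monge--Amp\`ere mass is $(aR)^n\int(dd^c\sigma)^n$. This integral is finite, being proportional to the degree of $\Mt$, and \eqref{vol} follows.

\subsection*{The flavour symmetry}

The torus $T$ acts on $z_q$ by the character $\lambda_q-\lambda_p$. Its kernel $S$ acts on $\Mt$ and preserves $r$. Let $S_0$ be the identity component of $S$, and let $F\subset\Mt$ be its fixed set.

A point of $F$ lies on a $T$-invariant curve joining $p$ to $q$. In a flag manifold such a curve exists only if
\be
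\lambda_q-\lambda_p=k\alpha
\label{root}
\ee
for a positive root $\alpha$. It is then unique, and is the orbit of $p$ under the $SL(2)$ subgroup associated to $\alpha$ \cite{fw}. On this curve $z=\exp(tE_\alpha)p$ and $z_q\propto t^k$. So $F$ is empty unless \eqref{root} holds, and otherwise consists of $k$ points, permuted transitively by $S/S_0=\mathbb{Z}_k$.

Any Killing vector $Y$ of $S_0$ has bounded length on $\Mt$. To see this, note that on $\N$ the zeros of $\nabla H$ are non-degenerate and are also zeros of $Y$. Hence $g(Y,Y)\leq C\E$, which integrates to a constant.

Call a vacuum $v$ intermediate if $0<m_v<m$, and let $y_v=(\lambda_v-\lambda_p)(Y)$. The weights of the vacua lie on a sphere, so no three are collinear, and $y_v$ does not vanish identically on the Lie algebra of $S_0$. We call $Y$ generic if it generates a dense subgroup of $S_0$ and all the $y_v$ are non-zero.

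We now show that for generic $Y$ there is an $S$-invariant one-form $\theta$ on $\Mt\setminus F$ such that
\be
\theta(Y)=1\,,\qquad\mbox{and}\qquad|\theta|\leq C\,,\ \ |d\theta|\leq C/r\ \ \mbox{at large $r$}\,.
\label{theta}
\ee
It will be an average of the relative phases of well-separated clusters of kinks. Choose a smooth increasing function $\varrho$ that vanishes below $\frac12$ and equals one above $\frac34$. The length of the plateau at an intermediate vacuum $v$ is measured by
\be
\tau_v=\int dx\,\varrho(P_v)\,.
\ee
We need three properties of these functions.

Firstly, $|d\tau_v|\leq C$. On the compact subset of $\N$ where no vacuum has $P_v>\frac34$, the energy density is bounded below. The set of $x$ at which a wall lies in this subset therefore has bounded measure. The variation of $\varrho(P_v)$ is supported there and is at most $C\,g(\delta\phi,\delta\phi)^{1/2}$, so the claim follows from the Cauchy--Schwarz inequality.

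Secondly, $\tau\equiv\sum_v\tau_v\geq cr$ at large $r$. For $|x|\leq\sigma/8m$ we have $P_p+P_q\leq2e^{-\sigma/2}$. When $\sigma$ is large, some intermediate vacuum must thus have $P_v>\frac34$ on all but a bounded part of this interval. We then use \eqref{compare}.

Thirdly, $|dz_v/z_v|\leq C$ wherever $\tau_v>0$. Say that $i$ and $i'$ are linked if $P_i$ and $P_{i'}$ both exceed $1/(2\dim V)$ at some $x$. The Fubini--Study metric and the BPS solution satisfy
\be
g(\delta\phi,\delta\phi)\geq P_iP_{i'}\,|\delta\log(z_i/z_{i'})|^2\,,\qquad|P_i'|\leq2mP_i\,.
\ee
For linked indices this gives $\int dx\,P_iP_{i'}\geq c$, and so $|d\log(z_i/z_{i'})|\leq C$. The open sets on which the various $P_i$ exceed $1/(2\dim V)$ cover the line, which is connected. If $\tau_v>0$, then $v$ is therefore joined to $p$ by at most $\dim V$ links, and the bound follows.

Since $P_v\leq|z_v|^2$, the function $\tau_v$ vanishes near $z_v=0$. The form
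\be
\theta=\sum_v\frac{\tau_v}{\tau}\,\frac{d\arg z_v}{y_v}
\ee
is thus smooth at large $r$, and the three properties imply \eqref{theta}. We extend it to $\Mt\setminus F$ by patching it to $Y^\flat/|Y|^2$ with an invariant cut-off.

\section{Harmonic Forms and Fixed Points}

In two space-time dimensions the kinks are particles, whose low-energy dynamics is a quantum mechanics on $\M$ with four supercharges. The wavefunctions are differential forms and the Hamiltonian is the Laplacian $\Delta$ \cite{witten}. After removing the centre of mass, a BPS bound state is an $L^2$ harmonic form on $\Mt$.

We use two known results, which are Theorems 2 and 3 of \cite{hitchin}. The first is due to Jost and Zuo \cite{jz}: if the K\"ahler form of a complete manifold has a primitive of at most linear growth, then the $L^2$ harmonic forms all have the middle degree. The second is that they are invariant under any connected group of isometries whose Killing vectors have at most linear growth.

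Since $\Omega=d(r\,d^cr)$, the harmonic forms on $\Mt$ have degree $n$ and are $S_0$-invariant. When \eqref{root} holds, the Noether charge of a bound state must therefore be a multiple $j\alpha$, and the form transforms under $S/S_0=\mathbb{Z}_k$ with charge $j$ modulo $k$.

Let $\Lambda$ be the adjoint of multiplication by $\Omega$. It commutes with $\Delta$, as does the decomposition into types. Every harmonic form is thus primitive and is a sum of harmonic forms of pure type. By the Hodge--Riemann relations, $\int\eta\wedge\bar\eta'$ vanishes for forms of different type, and is a phase times the $L^2$ inner product for forms of the same type.

Our aim is to express this pairing as a sum over $F$, by the localisation method of \cite{bv,ab}. Fix a generic $Y$ and put $d_Y=d+i_Y$, which squares to zero on $S_0$-invariant forms. On a compact manifold one would extend $\eta$ to a $d_Y$-closed form. Here the extension could grow just fast enough to produce a boundary term, so we shall construct an approximate extension instead. Below, $\|\cdot\|$ is the $L^2$ norm.

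\subsection*{Solving $d\xi=f$}

We start with an estimate of the kind used in \cite{df,mcneal}. On a K\"ahler manifold, for a real function $\psi$ and a compactly supported form $\xi$,
\be
\big|\langle[dd^c\psi\wedge,\Lambda]\xi,\xi\rangle\big|\leq C_n\,\big\|\,|d\psi|\,\xi\big\|\,\big(\|d\xi\|+\|d^*\xi\|\big)\,,
\label{basic}
\ee
where $C_n$ depends only on the dimension. To see this, write the left hand side in terms of $\langle dd^c\psi\wedge\xi_1,\xi_2\rangle$, with $(\xi_1,\xi_2)$ equal to $(\Lambda\xi,\xi)$ or $(\xi,\Omega\wedge\xi)$. Each of these equals $\langle d^c\psi\wedge\xi_1,d^*\xi_2\rangle+\langle d^c\psi\wedge d\xi_1,\xi_2\rangle$. Since $\Lambda$ and $\Omega\wedge$ are bounded and commute with $\Delta$, the norms $\|d\xi_1\|$ and $\|d^*\xi_2\|$ are bounded by a multiple of $\|d\xi\|+\|d^*\xi\|$.

We shall apply \eqref{basic} when $dd^c\psi$ has eigenvalues $h\cdot(1,\ldots,1,1-t)$, with $h>0$ and $t\geq0$. Diagonalising the commutator shows that
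\be
-[dd^c\psi\wedge,\Lambda]\geq h\,(s-t)\qquad\mbox{on forms of degree $n-s$}\,.
\label{eigen}
\ee

The result that we need is the following. {\sl Let $1\leq s\leq n$, and let $W(r)>0$ be a smooth weight with
\be
\frac34-\frac s2\ \leq\ \frac rW\frac{dW}{dr}\ \leq\ 1\,.
\label{range}
\ee
If $f$ is a smooth closed form of degree $n-s$ on $\Mt$, and $\|Wf\|$ is finite, then there is a smooth $\xi$ with
\be
d\xi=f\,,\qquad\|W\xi/r\|\leq C_n\|Wf\|\,.
\label{solve}
\ee
For $s=n$ this means that $f=0$.}

To prove it we absorb the weight into the metric. Put $\Phi=W^{2/s}$ and $b=d\log\Phi/d\log r$, so that $-1+3/(2s)\leq b\leq2$, and consider
\be
\Omega'=d(\Phi\,r\,d^cr)=\Phi\,(\Omega+b\,dr\wedge d^cr)\,.
\ee
By \eqref{lip} this is a K\"ahler form, equivalent to $\Phi\Omega$ with constants that depend only on $n$. It is complete, since $\int\Phi^{1/2}dr$ diverges. Its primitive has length of order $\Phi^{1/2}r$, which is bounded by a multiple of $1+\int^r\Phi^{1/2}dr$, and so has at most linear growth. Denoting the new norms by a prime, $\|f\|'$ is equivalent to $\|Wf\|$.

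By the theorem of Jost and Zuo, $\Omega'$ has no $L^2$ harmonic forms of degree $n-s$. This settles the case $s=n$. For $s<n$ it shows that $f$ is the limit of a sequence $d\xi_i$, with each $\xi_i$ square integrable. Projecting out the closed forms, we may take the $\xi_i$ to be co-closed with respect to $\Omega'$.

Now choose $\psi=\log r$, for which $dd^c\psi=(\Omega-2\,dr\wedge d^cr)/r^2$. Relative to $\Omega'$ its eigenvalues have the above form, with $h=1/(\Phi r^2)$ and
\be
t=\frac{(2+b)|dr|^2}{1+b|dr|^2}\leq\frac{2+b}{1+b}\leq1+\frac{2s}3\,.
\ee
In degree $n-s-1$ the right hand side of \eqref{eigen} is at least $hs/3$. Since $|d\psi|'\leq C_nh^{1/2}$, equation \eqref{basic} gives
\be
\|h^{1/2}\xi\|'\leq C_n\big(\|d\xi\|'+\|d^*\xi\|'\big)\,.
\ee
By completeness this extends to the $\xi_i$ and their differences. They therefore converge in the norm on the left, which is equivalent to $\|W\xi/r\|$. The limit satisfies \eqref{solve}, and is smooth because it is also co-closed. If $f$ transforms by a character of $S$, we can arrange the same for $\xi$ by averaging.

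\subsection*{The equivariant extension}

Let $\eta$ be an $L^2$ harmonic form that transforms by a character of $S$. All the forms constructed from it will transform in the same way. For large $R$, introduce the weights
\be
u=(r/R)^{1/4}\,,\qquad w=u+u^{-1}\,,
\ee
and a cut-off $\chi=\chi(r/R)$ that equals one for $r\leq R$ and vanishes for $r\geq2R$. We shall construct forms $A_a$ of degree $n-2a$, for $a\geq0$, and $E_a$ of degree $n-2a-1$, for $a\geq-1$, such that
\be
A_0=\chi\eta\,,\qquad E_{-1}=dA_0\,,\qquad dA_{a+1}=E_a-i_YA_a\,,\qquad dE_a=-i_YE_{a-1}
\label{chain}
\ee
for $a\geq0$, and
\be
\|u\,r^{-a}A_a\|\to0\,,\qquad\|w\,r^{-a}E_a\|\to0\qquad\mbox{as $R\to\infty$}\,.
\label{small}
\ee
The sums $A=\sum A_a$ and $E=\sum E_a$ then satisfy $d_YA=E$. For $A_0$ and $E_{-1}=d\chi\wedge\eta$, the limits \eqref{small} follow from dominated convergence.

The form $E_0$ needs separate treatment. Since $\eta$ is closed and invariant and $Y$ is bounded, $f=i_Y\eta$ is a closed $L^2$ form of degree $n-1$. Write
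\be
f=dB+\Gamma\,,\qquad\Gamma=e^{-R^2\Delta}f\,,\qquad B=d^*\!\int_0^{R^2}dt\,e^{-t\Delta}f\,.
\ee
The squares of $\|\Gamma\|$, $R\|d^*\Gamma\|$ and $\|B\|/R$ are the integrals of
\be
e^{-2y}\,,\qquad ye^{-2y}\,,\qquad(1-e^{-y})^2/y
\ee
against the spectral measure of $f$, with $y=R^2\Delta$. These functions are bounded and vanish at infinity, and $\Delta$ has no kernel in this degree. All three norms therefore tend to zero.

Next apply \eqref{basic} to $\xi=\chi\Gamma$ with $\psi=\frac23r^{3/2}$. Here $dd^c\psi=r^{-1/2}(\Omega-\frac12dr\wedge d^cr)$, so the right hand side of \eqref{eigen} is at least $\frac12r^{-1/2}$. As $r\leq2R$ on the support of $\xi$, we find
\be
\|u^{-1}\chi\Gamma\|\leq CR\big(\|d\xi\|+\|d^*\xi\|\big)\leq C\big(\|\Gamma\|+R\|d^*\Gamma\|\big)\to0\,.
\ee
Here and below, $C$ is independent of $R$. We may now take
\be
E_0=\chi\Gamma-d\chi\wedge B\,.
\ee
It obeys $dE_0=d\chi\wedge f=-i_YE_{-1}$ and $\|wE_0\|\to0$, as required.

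The remaining forms are obtained by induction from \eqref{solve}. For $a\geq1$, the form $-i_YE_{a-1}$ is closed and has $s=2a$. The weight $W=wr^{1-a}$ has logarithmic derivative between $\frac34-a$ and $\frac14$, so \eqref{range} holds and we obtain $E_a$. Similarly, for $a\geq0$, the form $E_a-i_YA_a$ is closed by \eqref{chain} and has $s=2a+1$. The weight $W=ur^{-a}$ has logarithmic derivative $\frac14-a$, so \eqref{range} holds again and we obtain $A_{a+1}$. Because $Y$ is bounded and $u\leq w$, the estimate in \eqref{solve} carries \eqref{small} from each step to the next.

\subsection*{Localisation}

With $\theta$ as in \eqref{theta}, the form $\Theta=\theta\wedge\sum_i(-d\theta)^i$ satisfies $d_Y\Theta=1$ away from $F$. Its component of degree $2i+1$ is $O(r^{-i})$. Let $\zeta$ be an $S$-invariant function that equals one near $F$ and is supported in small disjoint balls around its points, and put
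\be
\Upsilon=1-d_Y\big((1-\zeta)\Theta\big)=\zeta+d\zeta\wedge\Theta\,.
\ee
This form is $d_Y$-closed and supported in the balls. If $U$ is one of them, the localisation formula \cite{bv,ab} gives
\be
\kappa\equiv\int_U\Upsilon=\frac{(-2\pi)^n}{e(Y)}\,,
\ee
where $e(Y)$ is the product of the $n$ weights of $Y$ at the fixed point. For an invariant form $X$ with sufficient decay, Stokes' theorem gives
\be
\int X=\int\Upsilon\wedge X+\int(1-\zeta)\,\Theta\wedge d_YX\,.
\label{stokes}
\ee

Take $X=A\wedge\bar A'$, where $A$ and $A'$ are the extensions of harmonic forms $\eta$ and $\eta'$ with the same character. Inserting a cut-off at a radius much larger than $R$ adds terms bounded by the integral of $r^{-a-b}|A_a||A'_b|$ over the region where the cut-off varies. These vanish as the cut-off is removed, by \eqref{small}, so \eqref{stokes} is valid.

The left hand side is $\int\chi^2\eta\wedge\bar\eta'$. In the last term, $E_a\wedge\bar A'_b$ is multiplied by the component of $\Theta$ with $i=a+b$. As $uw\geq1$, its contribution is at most
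\be
C\,\|w\,r^{-a}E_a\|\,\|u\,r^{-b}A'_b\|\to0\,,
\ee
and likewise with the primes exchanged. If $F$ is empty then $\Upsilon=0$. We conclude that $\int\eta\wedge\bar\eta'=0$, and so {\sl there are no harmonic forms unless \eqref{root} holds.}

When it does hold, the $k$ balls contribute equally, since $X$ is $S$-invariant. We take $U$ to be a round ball in coordinates that linearise $S_0$. On it we can write
\be
A=\ell+d_YA^\circ+Q\,,\qquad|\ell|+\|A^\circ\|_U\leq C\|A\|_U\,,\qquad\|Q\|_U\leq C\|E\|_U\,,
\label{local}
\ee
with $\ell$ a constant and $A^\circ$ and $Q$ invariant. To see this, let $I$ be an $L^2$-bounded homotopy operator for the Poincar\'e lemma \cite{il}, averaged over $S_0$. If the top component $\xi$ of $A$ has positive degree, then $\xi=dI\xi+Id\xi$, and $d\xi$ is a component of $E$. Subtracting $d_YI\xi+Id\xi$ from $A$ removes $\xi$. It changes $A$ by at most $C\|A\|_U$, and changes $E$ by $d\xi+i_YId\xi$, which is at most $C\|E\|_U$. We repeat this until we reach degree zero, where $\xi$ is a constant plus $Id\xi$.

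Substituting \eqref{local} and integrating by parts,
\be
\int_U\Upsilon\wedge A\wedge\bar A'=\kappa\,\ell\,\bar\ell'+O\big(\|A\|_U\|E'\|_U+\|E\|_U\|A'\|_U\big)\,.
\ee
By \eqref{small} we have $\|A\|_U=o(R^{1/4})$ and $\|E\|_U=o(R^{-1/4})$, so the error tends to zero. We arrive at
\be
\int_{\Mt}\eta\wedge\bar\eta'=\frac{k\,(-2\pi)^n}{e(Y)}\,\lim_{R\to\infty}\ell\,\bar\ell'\,.
\label{main}
\ee
This formula has three consequences.

Firstly, {\sl there is at most one harmonic form for each $j$ modulo $k$.} Otherwise we could choose two orthogonal forms of pure type with the same charge. Their $2\times2$ matrix of pairings would be invertible, whereas by \eqref{main} it is a limit of matrices of rank at most one.

Secondly, {\sl there is none if $k$ divides $j$.} In this case $A$ itself is $S$-invariant, and we may take $X=A$ in \eqref{stokes}. The left hand side vanishes, because $A$ has degree at most $n<2n$. The form $E_a$ is now multiplied by the component of $\Theta$ with $i=a+n/2$, and contributes at most
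\be
C\,\|w\,r^{-a}E_a\|\,\|w^{-1}r^{-n/2}\|\,.
\ee
The second factor is bounded independently of $R$, as one sees by summing \eqref{vol} over the shells $2^iR\leq r\leq2^{i+1}R$, $i\in\mathbb{Z}$. The cut-off at large radius contributes the integral of $r^{-a-n/2}|A_a|$ over a shell, which vanishes in the limit by \eqref{vol} and \eqref{small}. Together with \eqref{local}, this gives $k\kappa\ell\to0$. Taking $\eta$ of pure type and $\eta'=\eta$ in \eqref{main}, we find $\eta=0$.

Thirdly, {\sl there is none if some line through the origin contains an odd number of the weights of $S_0$ at a fixed point.} Indeed, a non-zero $\eta$ of pure type fixes the sign of $e(Y)$ through \eqref{main}, for every generic $Y$. But $e(Y)$ changes sign when $Y$ crosses the hyperplane on which these weights vanish.

\section{Bound States for Hermitian Symmetric Targets}

We now take $\N$ to be an irreducible compact Hermitian symmetric space, with $G$ the identity component of its isometry group. Its invariant metric is unique up to scale, and we use the minimal embedding. If $G$ is simply-laced the highest weight is minuscule, so that $k=1$ whenever \eqref{root} holds. Then $k$ divides every $j$, and {\sl there are no bound states.} This disposes of $\CP^N$, the Grassmannians, the even quadrics, $SO(2l)/U(l)$ and the two exceptional spaces.

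Two series remain. For them we shall also need the lower bound of Segal and Selby \cite{segal}: the number of $L^2$ harmonic forms in the middle degree is at least the rank of the intersection form on compact cycles. The reason is that a compactly supported closed form with vanishing harmonic projection is a limit of exact forms, and so has zero intersection with every compact cycle.

\subsection*{The odd quadrics}

Here $G=SO(2l+1)$, $l\geq2$, and $\N$ is given by
\be
z_0^2+2\sum_{a=1}^lz_az_{-a}=0\,.
\ee
The vacua have weights $\pm\epsilon_a$, which we order so that $\epsilon_1(\mu)>\cdots>\epsilon_l(\mu)>0$. The roots are $\pm\epsilon_a\pm\epsilon_b$ and $\pm\epsilon_a$. The only walls with $k>1$ run from $-\epsilon_a$ to $\epsilon_a$, and have $k=2$. By \eqref{M}, their relative moduli space is
\be
z_0^2+2\sum_{b>a}z_bz_{-b}=-2\,.
\label{quadric}
\ee
For $a=l$ this is a pair of points, and the wall is a single kink. For $a<l$ it is diffeomorphic to $T^\star(S^n)$ with $n=2(l-a)$, and the wall consists of $n+1$ kinks. Since $n$ is even, the sphere has self-intersection $\pm2$, so there is at least one harmonic form. By section 3 there is exactly one, and it is odd under $\mathbb{Z}_2$. {\sl These $n+1$ kinks have exactly one bound state for each odd $j$, and none for even $j$.}

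\subsection*{$Sp(l)/U(l)$}

The vacua now have weights $\pm\epsilon_1\pm\cdots\pm\epsilon_l$, with the same ordering of the orthonormal vectors $\epsilon_a$. The long roots $2\epsilon_a$ give $k=1$ and hence no bound states. The short roots $\epsilon_a\pm\epsilon_b$ give $k=2$. They form a root system $D_l$, and we distinguish cases according to whether $\alpha$ is simple in $D_l$.

We first compute the weights at a fixed point $f$. The tangent space to the flows out of a vacuum $v$ has as its weights the set
\be
\Delta_v=\{\beta>0:\ (\lambda_v,\beta)<0\}\,.
\ee
The curve through $f$ is fixed pointwise by $S_0$, so the representations of $S_0$ on the tangent spaces to $\N$ and to the two cells are constant along it. By transversality, the weights on $T_f\M$ are those of $\Delta_p$ minus those of $\Delta_q$, restricted to $S_0$ and counted with multiplicity. The root $\alpha\in\Delta_p$ restricts to zero and accounts for the centre of mass.

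Suppose that $\alpha$ is not simple in $D_l$. Then $\alpha=\beta+\gamma$ for positive short roots $\beta$ and $\gamma$, and these three are the only positive roots in the plane that they span. The products $(\lambda_p,\beta)$ and $(\lambda_p,\gamma)$ lie in $\{0,\pm2\}$ and sum to $-2$, so exactly one of $\beta$ and $\gamma$ belongs to $\Delta_p$. Passing to $\lambda_q=\lambda_p+2\alpha$ raises each product by $2$, so neither belongs to $\Delta_q$. The line defined by this plane thus contains exactly one weight, and the last result of section 3 excludes a bound state.

If $\alpha=\epsilon_a-\epsilon_{a+1}$, it is a simple root of $Sp(l)$, and the reflection in it permutes the other positive roots. Then $\Delta_p$ has just one more element than $\Delta_q$, so $n=0$ and the wall is a single kink.

This leaves $\alpha=\epsilon_{l-1}+\epsilon_l$. The weights that occur in a point of $\M$ exceed $\lambda_p$, and fall short of $\lambda_q$, by sums of simple roots. They therefore differ from $\lambda_p$ only by the simple roots of the $Sp(2)$ that acts on $\epsilon_{l-1}$ and $\epsilon_l$. So $\M$ is fixed by the subtorus commuting with this $Sp(2)$, and lies in the component of its fixed set that contains $p$. That component is $Sp(2)/U(2)$, the three-dimensional quadric, and $\Mt$ is the space \eqref{quadric} with $n=2$. {\sl There are $2^{l-2}$ such walls, one for each choice of the other signs, and each has exactly one bound state for each odd $j$ and none for even $j$.} This completes the classification.

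\subsection*{Larger $k$}

To see that the bound of section 3 cannot be improved in general, take $\N=SU(3)/U(1)^2$, embedded with coprime positive Dynkin labels $(k_1,k_2)$. Let $p$ and $q$ be the lowest and highest vacua, so that $\alpha$ is the highest root and $k=k_1+k_2$. The flows out of $p$ are parameterised by the three entries $s,t,y$ of a unipotent matrix, and $z_q\propto y^{k_1}(st-y)^{k_2}$. After a rescaling, we solve $z_q=1$ by setting $y=\xi^{k_2}$ and $st-y=\xi^{-k_1}$. Then $\Mt$ is the surface
\be
st=\xi^{k_2}+\xi^{-k_1}\,,\qquad\xi\in\mathbb{C}^\star\,.
\ee
The circle $|s|=|t|$ shrinks at the $k$ roots of $\xi^k=-1$, and sweeps out a two-sphere over each arc of the unit circle joining adjacent roots. The intersection matrix of $k-1$ consecutive spheres is minus the Cartan matrix of $SU(k)$, which has rank $k-1$. There is therefore exactly one bound state for every $j$ that is not divisible by $k$.

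\section{Discussion}

We have shown that the moduli spaces of domain walls on flag manifolds are complete, and that their $L^2$ harmonic forms are controlled by the fixed points of the flavour symmetry. For irreducible Hermitian symmetric targets this determines all the BPS bound states of kinks, for any real masses that isolate the vacua.

The result marks a limit to the analogy between $\CP^N$ kinks and $SU(N+1)$ monopoles drawn in \cite{gtt,ht}. The $(1,\ldots,1)$ monopole has a bound state \cite{gibbons}, and the corresponding wall does not. For $N=2$ the relative moduli spaces are Taub--NUT space and a cigar, each with one fixed point. What excludes a state on the cigar is the volume bound \eqref{vol}. Taub--NUT space violates this bound, having cubic volume growth in complex dimension two.

The states that we did find are close relatives of Sen's \cite{sen}. In both cases the relative moduli space retracts onto an even-dimensional sphere with non-zero self-intersection, and there is a unique harmonic form, odd under a $\mathbb{Z}_2$ that correlates it with the electric charge. The physical picture is also the same. A wall on the quadric with topological charge $2\alpha$ and odd Noether charge cannot share that charge among its constituents in proportion to their topological charges, since some would have to carry half-integer amounts.

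This picture suggests an answer for a general flag manifold, where we have proved only the upper bound. We expect the charge $j\alpha$ to occur precisely when the wall cannot be split into a chain of walls, each satisfying \eqref{root} and carrying an integer charge in the same ratio $j/k$. We have not proved this. Nor have we treated the gauge theories at finite coupling that flow to these sigma models. Section 3 uses the metric only through \eqref{lip}, \eqref{vol}, \eqref{theta}, the properness of the potential $\frac12r^2$ and the boundedness of the Killing vectors, so it would suffice to establish these properties there.

\end{document}
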